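# A short proof of Hamada's theorem on constructive conjugate codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamada proved that conjugate (CSS) code pairs with exponentially small error probability on additive channels can be constructed in polynomial time, at all rates below $1-H(W_1)-H(W_2)$. His proof uses algebraic-geometry codes, spectrum estimates and a duality theorem for concatenation. We give a short, self-contained proof that uses one average and linear algebra over finite fields. A separate section shows that the same codes attain twice Hamada's exponent, with decoders that do not know the channel.

## 1. Introduction

Fix $F=\mathbb F_q$. Logarithms are to base $q$, vectors are columns, and $\bar1=2$, $\bar2=1$.

A *conjugate pair* of length $N_{\rm o}$ is a pair of subspaces $L_1,L_2\subseteq F^{N_{\rm o}}$ with $L_2^\perp\subseteq L_1$. Its rate is $K_{\rm o}/N_{\rm o}$, where $K_{\rm o}=\dim L_1+\dim L_2-N_{\rm o}$.

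An additive channel is a probability distribution $W_j$ on $F$. To use the *quotient code* $L_j/L_{\bar j}^\perp$, the sender transmits a word $x\in L_j$. The receiver sees $x+e$, where $e$ has independent entries of law $W_j$, and must find the coset $x+L_{\bar j}^\perp$. Let $P_{{\rm e},j}$ be the probability of failure. The random coding exponent is
$$E(W,r)=\min_Q\big[D(Q\|W)+\max\{0,\,1-r-H(Q)\}\big],$$
where $Q$ ranges over the distributions on $F$.

**Theorem 1.** *Let $r_1,r_2,R_1,R_2\in(0,1]$ satisfy $r_1+r_2\ge1$ and $R_1+R_2\ge1$. There is a sequence of conjugate pairs $(L_1,L_2)$, with $N_{\rm o}\to\infty$ and rate tending to $R_{\rm o}=(r_1+r_2-1)(R_1+R_2-1)$, such that:*

1. *Parity-check matrices of $L_1,L_2,L_1^\perp,L_2^\perp$ can be computed deterministically in time polynomial in $N_{\rm o}$.*
2. *Both quotient codes have deterministic polynomial-time decoders. Neither the codes nor the decoders depend on the channels.*
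3. *For all additive channels $W_1,W_2$ and $j=1,2$,*
$$\liminf_{N_{\rm o}\to\infty}-\frac1{N_{\rm o}}\log P_{{\rm e},j}\ \ge\ \tfrac12(1-R_j)E(W_j,r_j).$$

This contains Hamada's main theorem [1, Theorem 7.1], which has $\limsup$ in place of $\liminf$ and asserts efficient decoding only for $j=2$.

### Earlier proofs

Following Delsarte and Piret [6], Hamada uses almost every member of an ensemble as an inner code. The outer code must then be much longer than its alphabet size. He therefore uses Garcia–Stichtenoth function fields, together with algorithms for constructing and decoding their codes. His Reed–Solomon version [2] reaches the same rate, but with slower decay of the error probability (see [1, §2]).

In [3, 4] he obtains an exponent of the above form with Reed–Solomon outer codes and two efficient decoders, but takes the inner codes as given. His most elementary account of the inner codes is [5]. Fujita [7] gives a related concatenation for general stabilizer codes.

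The shortest route to Theorem 1 that I can assemble from this literature is to search Hamada's ensemble for a good inner pair and insert it into [4]. That avoids algebraic geometry, but it still needs two substantial arguments:

- **The inner code** [5]: control the number of codewords of every type, average over all coordinate permutations, and estimate a double sum over types.
- **The concatenation** [3, 4]: build embeddings from trace-dual bases, prove a duality theorem, and derive parity checks suited to decoding.

### What is new

The proof below needs neither algebraic geometry nor these two arguments.

- The inner pair is chosen by minimizing a single weighted count of syndrome collisions. This number directly bounds the error probability of both codes on every channel.
- The long pair is defined by its parity checks, written with a field of matrices on one side and their transposes on the other. Conjugacy reduces to the identity $\sum_a a^h=0$.

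Section 2 is the entire proof, including the outer decoder. It quotes no coding theorem. The cost is a search, whose running time is a polynomial of degree $O(1/(r_1+r_2-1))$. Section 3 recovers Hamada's corollary and his remark on expurgation. Section 4 removes the factor $\frac12$.

The ingredients have known sources. Concatenation with an inner code of logarithmic length is Forney's [8]. The ensemble is Hamada's two-sided form of Wozencraft's (see [9]). The parity checks have the block form derived in [3, 4], with a quantum Reed–Solomon outer code [10]. Minimum-entropy decoding of linear codes is due to Csiszár [11]. The weight $\mu$ is Shtarkov's [12], and is used for additive channels in [13]. Collision counting comes from universal hashing [14]. Lemma 2 is the Peterson–Gorenstein–Zierler method [15].

## 2. Proof of Theorem 1

If $r_1+r_2=1$, then $R_{\rm o}=0$ and the pair $(F^{N_{\rm o}},\{0\})$ suffices: both quotients have one element, so $P_{{\rm e},j}=0$.

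Assume $r_1+r_2>1$, and write $E_j=E(W_j,r_j)$. For large $n$ put
$$m_j=\lceil(1-r_j)n\rceil,\quad k=n-m_1-m_2,\quad N=q^k,\quad t_j=\lfloor(1-R_j)N\rfloor,\quad N_{\rm o}=nN.$$
These integers are the input to the construction. Since $k/n\to r_1+r_2-1>0$, **time $q^{O(n)}$ is polynomial in $N_{\rm o}$.**

Let $\mathcal K_d$ be the field $\mathbb F_{q^d}$, represented by its $d\times d$ multiplication matrices in some basis over $F$. It can be built in time $q^{O(d)}$ by searching for an irreducible polynomial. The transposed matrices also form a field. For either field and any nonzero $v\in F^d$, the map $a\mapsto av$ is a bijection onto $F^d$, because nonzero field elements are invertible.

### 2.1 The inner pair

For nonzero $A\in\mathcal K_n$, cut $A$ and its inverse transpose into row blocks of heights $m_1,k,m_2$:
$$A=\begin{pmatrix}S_1\\G_1\\ *\end{pmatrix},\qquad (A^{-1})^{\mathsf T}=\begin{pmatrix}*\\G_2\\S_2\end{pmatrix}.$$
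The equation $AA^{-1}=I$ gives
$$S_1S_2^{\mathsf T}=0,\qquad S_1G_2^{\mathsf T}=0,\qquad G_1S_2^{\mathsf T}=0,\qquad G_1G_2^{\mathsf T}=I.\tag{1}$$
The space $\ker S_j\cap\ker G_j$ has dimension $m_{\bar j}$ and contains the $m_{\bar j}$ independent rows of $S_{\bar j}$. Hence
$$\ker S_j\cap\ker G_j=\text{the row space of }S_{\bar j}.\tag{2}$$

For $x\in F^n$, let $P_x$ be the empirical distribution of its entries. Put
$$\mu(x)=\prod_{i=1}^nP_x(x_i)=q^{-nH(P_x)},\qquad \tau=(n+1)^q.$$
Given $S_jx$, the *inner decoder* returns a vector $\hat x$ that maximizes $\mu$ subject to $S_j\hat x=S_jx$. Ties are broken in a fixed order. This takes time $q^{O(n)}$.

**Lemma 1.** *In time $q^{O(n)}$ one can find $A$ such that, for $j=1,2$ and every channel $W_j$,*
$$p_j:=\Pr_{x\sim W_j^n}[\hat x\ne x]\le3\tau^2q^{-nE_j}.$$

*Proof.* There are at most $\tau$ empirical distributions $Q$, and $\mu(x)\le\sum_QQ^n(x)$. So $\sum_x\mu(x)\le\tau$. Define the collision count
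$$\Phi_j=q^{m_j}\sum_{x\ne y,\ S_jx=S_jy}\mu(x)\mu(y),$$
where the sum is over ordered pairs.

Let $A$ be a uniformly random nonzero element of $\mathcal K_n$, and let $z\neq0$. Each of $Az$ and $(A^{-1})^{\mathsf T}z$ is a uniformly random nonzero vector, so
$$\Pr[S_jz=0]=\frac{q^{n-m_j}-1}{q^n-1}\le q^{-m_j}.$$
Thus each $\Phi_j$ has mean at most $\tau^2$. Try all $A$ and keep one that minimizes $\Phi_1+\Phi_2$. Then
$$\Phi_1+\Phi_2\le2\tau^2.\tag{3}$$
Since $n^n\mu(x)$ is an integer, the search can be done exactly in time $q^{3n}\,\mathrm{poly}(n)$.

By the definition of $E_j$ and the inequality $m_j\ge(1-r_j)n$,
$$W_j^n(x)=\mu(x)\,q^{-nD(P_x\|W_j)}\le q^{-nE_j}\mu(x)\max\{1,\,q^{m_j}\mu(x)\}.\tag{4}$$
If $\hat x\ne x$, then $(x,\hat x)$ is one of the pairs counted by $\Phi_j$, and $\mu(x)\le\mu(\hat x)$. Therefore
$$q^{nE_j}p_j\le\sum_{x:\ \hat x\ne x}\big(\mu(x)+q^{m_j}\mu(x)\mu(\hat x)\big)\le\tau+\Phi_j\le3\tau^2.\qquad\blacksquare$$

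### 2.2 Power sums

Let $\mathcal K$ be a field with $N$ elements. The *power sums* of a vector $u=(u_a)_{a\in\mathcal K}$ over $\mathcal K$ are $s_i=\sum_aa^iu_a$ for $i=0,1,\dots$, with $0^0=1$. Vandermonde matrices are invertible, which gives:

**(V)** For $B\subseteq\mathcal K$, taking the first $|B|$ power sums is a linear bijection from the vectors supported in $B$ onto $\mathcal K^{|B|}$.

We also need
$$\sum_{a\in\mathcal K}a^h=0\qquad(0\le h\le N-2).\tag{5}$$
For $h=0$ the sum is $N\cdot1=0$. For the other $h$, some $b\neq0$ has $b^h\ne1$, and the substitution $a\mapsto ba$ shows that multiplication by $b^h$ fixes the sum.

**Lemma 2.** *Let $t\le N$. A vector $u$ with at most $t/2$ nonzero entries can be recovered from its first $t$ power sums in time polynomial in $N$.*

*Proof.* Let $h=\lfloor t/2\rfloor$. Find a nonzero polynomial $f=\sum_{l=0}^hf_lX^l$ with $\sum_lf_ls_{i+l}=0$ for $0\le i<h$. One exists, since these are $h$ homogeneous linear equations in $h+1$ unknowns.

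The equations say that the first $h$ power sums of $(f(a)u_a)_a$ vanish. This vector has at most $h$ nonzero entries, so it is zero by (V). Hence $u$ is supported on the roots of $f$, of which there are at most $h$. Find them by trial, and solve for $u$ using (V). $\blacksquare$

### 2.3 The codes

Fix $A$ from Lemma 1 and let $\mathcal K=\mathcal K_k$. For $a\in\mathcal K$ write $a_1=a$ and $a_2=a^{\mathsf T}$. View a word of $F^{N_{\rm o}}$ as $x=(x_a)_{a\in\mathcal K}$, with blocks $x_a\in F^n$. Define $L_j=\ker M_j$, where $M_j$ is the matrix of the map
$$x\ \longmapsto\ \Big(\ (S_jx_a)_{a\in\mathcal K}\ ,\ \ \Big(\sum_{a\in\mathcal K}a_j^{\,i}\,G_jx_a\Big)_{0\le i<t_j}\ \Big).$$
Identify the field $\{a_j:a\in\mathcal K\}$ with $F^k$ by $b\mapsto bv$, for a fixed $v\ne0$. The second group of checks then consists of the first $t_j$ power sums of $(G_jx_a)_a$.

**Conjugacy.** By (1), every block of $M_1M_2^{\mathsf T}$ that involves $S_1$ or $S_2$ is zero. The remaining blocks are
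$$\sum_aa^i\,G_1G_2^{\mathsf T}\,a^l=\sum_aa^{i+l}\qquad(i<t_1,\ l<t_2).$$
These vanish by (5), since $t_1+t_2\le N$. So $L_2^\perp$, the row space of $M_2$, lies in $L_1$.

**Rate.** The map $x_a\mapsto(S_jx_a,G_jx_a)$ is onto, so $M_j$ is onto by (V). Thus $\dim L_j=nN-m_jN-kt_j$, and
$$\frac{K_{\rm o}}{N_{\rm o}}=\frac kn\cdot\frac{N-t_1-t_2}{N}\longrightarrow R_{\rm o}.$$

**Construction time.** The matrices $M_j$ are computed in time $q^{O(n)}$. Gaussian elimination then gives a basis of $L_j$, that is, a parity-check matrix of $L_j^\perp$.

**Decoding.** From the received word $x+e$, compute $M_j(x+e)=M_je$. Then proceed as follows.

1. For each $a$, apply the inner decoder to $S_je_a$ and obtain $\hat e_a$.
2. The first $t_j$ power sums of $u=(G_je_a-G_j\hat e_a)_a$ are now known. Recover $u$ by Lemma 2. This gives every $G_je_a$.
3. For each $a$, find $e'_a$ with $S_je'_a=S_je_a$ and $G_je'_a=G_je_a$. Output the coset of $x+e-e'$.

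Each step takes polynomial time. If a step cannot be completed, the decoder declares failure.

Suppose that $\hat e_a\ne e_a$ for at most $t_j/2$ blocks. Then step 2 is correct. By (2), every $e_a-e'_a$ lies in the row space of $S_{\bar j}$. So $e-e'\in L_{\bar j}^\perp$, and the output is correct.

**Error probability.** Failure requires at least $\lfloor t_j/2\rfloor+1\ge(1-R_j)N/2$ wrong blocks. The blocks are wrong independently, each with probability $p_j$. A union bound over sets of blocks and Lemma 1 give
$$P_{{\rm e},j}\ \le\ 2^N p_j^{(1-R_j)N/2}\ \le\ (4\tau)^N\,q^{-N_{\rm o}(1-R_j)E_j/2}.\tag{6}$$
Since $N\log(4\tau)/N_{\rm o}=\log(4\tau)/n\to0$, Theorem 1 follows. $\blacksquare$

## 3. Hamada's corollary and remark

**Optimizing the parameters** [1, Corollary 1]. Fix $R_{\rm o}\in(0,1]$, and let $\Omega$ be the set of admissible tuples $(r_1,r_2,R_1,R_2)$ that give this rate. Let the tuple vary with $n$, visiting each point of a countable dense subset of $\Omega$ infinitely often.

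Throughout $\Omega$ we have $k\ge R_{\rm o}n-2$. So the running time stays polynomial and the rate still tends to $R_{\rm o}$. By (6) and the continuity of $E(W,r)$ in $r$, this one sequence satisfies, for all channels,
$$\limsup-\frac1{N_{\rm o}}\log P_{{\rm e},j}\ge\frac12\sup_\Omega\ \min_{l=1,2}(1-R_l)E(W_l,r_l).$$

**Expurgation.** Hamada remarks that a decoder that knows the channel can also attain the expurgated exponent. Our codes have this property too. Put
$$\Delta(Q)=-\sum_cQ(c)\log\sum_b\sqrt{W_j(b)W_j(b+c)},\qquad \Psi(Q)=\Delta(Q)+1-r_j-H(Q),$$
with $0\cdot\infty=0$. The expurgated exponent is $E_{\rm ex}=\min\{\Psi(Q):H(Q)\ge1-r_j\}$.

Let $y$ range over the nonzero vectors of $\ker S_j$. The terms of (3) with $x=0$ give $\sum_yq^{n(1-r_j-H(P_y))}\le2\tau^2$. In particular, $H(P_y)\ge1-r_j-o(1)$ uniformly in $y$. With maximum-likelihood inner decoding, the Bhattacharyya union bound gives
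$$p_j\le\sum_yq^{-n\Delta(P_y)}\le2\tau^2q^{-n\min_y\Psi(P_y)}.$$
By compactness and the lower semicontinuity of $\Psi$, we have $\liminf_n\min_y\Psi(P_y)\ge E_{\rm ex}$. Maximum-likelihood decoding is optimal, so it also satisfies the bound of Lemma 1. The first inequality in (6) now gives the exponent $\frac12(1-R_j)\max\{E_j,E_{\rm ex}\}$.

## 4. Doubling the exponent

This section is not needed for Theorem 1. Hamada noted in [3] that Forney's generalized minimum distance decoding [8] should improve the exponent, but did not pursue it. The collision bound (3) lets us do this without knowing the channel.

**Theorem 2.** *For the same codes, there are channel-independent polynomial-time decoders with*
$$\liminf-\frac1{N_{\rm o}}\log P_{{\rm e},j}\ge(1-R_j)E(W_j,r_j),\qquad j=1,2.$$

*Proof.* We may assume $r_1+r_2>1$. Fix $j$ and drop it from the notation. Note that $t+1\le N$. Put
$$w(x)=\max\{1,q^m\mu(x)\},\qquad\lambda(x)=\max_{y\ne x,\ Sy=Sx}\frac{w(y)}{w(x)}.$$

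**A likely event.** By (4) and (3),
$$\mathbb E\,\lambda(e_a)\le q^{-nE}\sum_x\mu(x)\Big(1+q^m\sum_{y\ne x,\ Sy=Sx}\mu(y)\Big)\le\varepsilon:=3\tau^2q^{-nE}.$$
Sort the independent numbers $\lambda(e_a)$ as $\lambda_1\ge\dots\ge\lambda_N$. Apply Markov's inequality to the product over each set of $t+1$ blocks. It shows that the inequality
$$\lambda_1\lambda_2\cdots\lambda_{t+1}<1\tag{7}$$
fails with probability at most $\min\{1,2^N\varepsilon^{t+1}\}\le2^N\varepsilon^{(1-R)N}$. So it suffices to decode correctly whenever (7) holds.

**Erasures.** Suppose that $u$ has $\nu$ nonzero entries outside a known set $Z$, and that $|Z|+2\nu\le t$. The first $t-|Z|$ power sums of $\big(u_a\prod_{z\in Z}(a-z)\big)_a$ are known linear combinations of the first $t$ power sums of $u$. Lemma 2 recovers this vector, and hence the support of $u$ outside $Z$. Then (V) recovers $u$.

**The decoder.** Run step 1. As $\theta$ varies, there are at most $N+1$ sets $Z=\{a:\lambda(\hat e_a)>\theta\}$. For each of them, run step 2 with erasure set $Z$. In step 3, choose each $e'_a$ to maximize $w$ among the solutions. Call the resulting $e'$ a *candidate* if $Me'=Me$, and use a candidate with the largest $\prod_aw(e'_a)$. All of this takes polynomial time.

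**A correct candidate appears.** Pair the factors of (7) from the two ends. There are indices $i\le l$ with $i+l=t+2$ and $\lambda_i\lambda_l<1$. Take $\theta=\lambda_l$, so $\theta<1$.

If $\hat e_a\ne e_a$, the definitions give $\lambda(e_a)\ge1$ and $\lambda(e_a)\lambda(\hat e_a)\ge1$. Consequently:

- Every block that is wrong or erased has $\lambda(e_a)>\lambda_l$. So $|Z|+\nu\le l-1$.
- Every block that is wrong and not erased has $\lambda(e_a)\ge1/\theta>\lambda_i$. So $\nu\le i-1$.

Adding these gives $|Z|+2\nu\le t$. This run therefore yields a candidate $e^*$ with $Ge^*_a=Ge_a$ for all $a$.

**Every incorrect candidate loses.** For an incorrect candidate $e'$, the set $B=\{a:Ge'_a\ne Ge_a\}$ is nonempty. Since $Me'=Me$, (V) gives $|B|\ge t+1$. Outside $B$ we have $w(e'_a)=w(e^*_a)$. On $B$ we have $w(e'_a)\le\lambda(e_a)w(e_a)\le\lambda(e_a)w(e^*_a)$. Hence
$$\prod_a\frac{w(e'_a)}{w(e^*_a)}\le\lambda_1\cdots\lambda_{|B|}<1.$$
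The last step uses (7) and its consequence $\lambda_{t+1}<1$. $\blacksquare$

## References

1. M. Hamada, *Constructive conjugate codes for quantum error correction and cryptography*, arXiv:cs/0703141 (2007).
2. M. Hamada, *Conjugate codes for secure and reliable information transmission*, Proc. IEEE Information Theory Workshop, Chengdu (2006), 149–153.
3. M. Hamada, *Concatenated conjugate codes*, arXiv:quant-ph/0610194 (2006).
4. M. Hamada, *Concatenated quantum codes constructible in polynomial time: efficient decoding and error correction*, IEEE Trans. Inform. Theory 54 (2008), 5689–5704.
5. M. Hamada, *An exposition of a result in "Conjugate codes for secure and reliable information transmission"*, arXiv:1001.1806 (2010).
6. P. Delsarte and P. Piret, *Algebraic constructions of Shannon codes for regular channels*, IEEE Trans. Inform. Theory 28 (1982), 593–599.
7. H. Fujita, *Several classes of concatenated quantum codes: constructions and bounds*, arXiv:quant-ph/0608063 (2006).
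8. G. D. Forney, Jr., *Concatenated Codes*, MIT Press, 1966.
9. J. Justesen, *A class of constructive asymptotically good algebraic codes*, IEEE Trans. Inform. Theory 18 (1972), 652–656.
10. M. Grassl, W. Geiselmann and T. Beth, *Quantum Reed–Solomon codes*, Proc. AAECC-13 (1999), 231–244.
11. I. Csiszár, *Linear codes for sources and source networks: error exponents, universal coding*, IEEE Trans. Inform. Theory 28 (1982), 585–592.
12. Yu. M. Shtarkov, *Universal sequential coding of single messages*, Problems Inform. Transmission 23 (1987), 175–186.
13. H. K. Miyamoto and S. Yang, *Universal decoding over finite-state additive channels via noise guessing*, arXiv:2501.12971 (2025).
14. J. L. Carter and M. N. Wegman, *Universal classes of hash functions*, J. Comput. System Sci. 18 (1979), 143–154.
15. D. Gorenstein and N. Zierler, *A class of error-correcting codes in $p^m$ symbols*, J. SIAM 9 (1961), 207–214.
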